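\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\ran}{\rho_{\rm an}}
\newcommand{\rco}{\rho_{\rm comb}}
\newcommand{\ev}{{\rm even}}
\newcommand{\od}{{\rm odd}}
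\newcommand{\pp}{\mathsf p}
\newcommand{\kk}{\mathsf k}
\newcommand{\hh}{\mathsf h}

\begin{document}

\title[An exact formula for refined analytic torsion]
{An exact formula for refined analytic torsion on manifolds with boundary and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the refined analytic torsion of a compact odd-dimensional manifold with boundary for every flat complex vector bundle and every Riemannian metric. It equals a combinatorial torsion times an explicit constant, and no sign is left undetermined. It follows that the torsion is a holomorphic section over the whole representation variety, singular points included, and that it satisfies a gluing formula for all representations, with no product assumption on the metric. The proof rescales the \v Cech differential in the \v Cech--de Rham complex of a triangulation.
\end{abstract}

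\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Ray and Singer \cite{RS} conjectured that their analytic torsion equals the Reidemeister torsion. Cheeger \cite{Ch} and M\"uller \cite{Mu} proved this for unitary representations, and Bismut and Zhang \cite{BZ} treated all flat bundles. On manifolds with boundary the comparison and the gluing formula are due to L\"uck \cite{Lu} and Vishik \cite{Vi} for product metrics and unitary representations, and to Br\"uning and Ma \cite{BM1,BM2} in general. All these results concern norms on a determinant line.

Refined torsions carry a phase as well. The combinatorial one is that of Farber and Turaev \cite{FT}. On closed manifolds analytic versions were constructed by Braverman and Kappeler \cite{BK1,BK2,BK3}, by Burghelea and Haller \cite{BH}, and by Cappell and Miller \cite{CM}. For the last two, Cheeger--M\"uller theorems are proved in \cite{SZ} and \cite{CM}. Su \cite{Su} extended \cite{SZ} to manifolds with boundary under product assumptions, and announced a similar treatment of the Cappell--Miller torsion.

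Vertman \cite{V1} defined a refined analytic torsion $\ran$ on manifolds with boundary and proved its gluing formula for unitary representations \cite{V2}. Huang \cite{Hu} compared it with the Cappell--Miller torsion, deduced a gluing formula for the latter in the unitary case, and asked for the non-unitary case. Braverman and Vertman \cite{BV} showed that $\ran$ is a \emph{weakly} holomorphic section over the representation variety. By analytic continuation they obtained the gluing formula up to sign, for metrics that are a product near the cut, on the components that contain a regular unitary point.

Here we remove these restrictions by computing $\ran$. Throughout, $(M,g)$ is a compact oriented Riemannian manifold of odd dimension $m=2r-1$, and $E$ is a flat complex vector bundle of rank $n$. We write $\partial M=Y\sqcup Y'$, where $Y$ is a union of components. In \S\ref{S:def} we define
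\[
\ran(M,Y,E),\ \rco(M,Y,E)\in\Det\big(H^\bullet(M,Y';E)\oplus H^\bullet(M,Y;E)\big).
\]
For $Y=\varnothing$ the first element is the torsion of \cite{V1,BV}. The second is its finite-dimensional analogue for a triangulation, and needs neither an Euler structure nor a cohomological orientation. Put
\begin{equation}\label{E:kappa}
\kappa(M,g)=2^{\chi(\partial M)/2}\exp\int_{\partial M}\beta ,
\end{equation}
where $\beta$ is the boundary term of Br\"uning and Ma, recalled in \S\ref{SS:trivial}. It is local, does not involve $E$, and vanishes where $g$ is a product.

\begin{Thm}\label{T:main}
For every metric $g$, every $Y$ and every flat bundle $E$ of rank $n$,
\[
\ran(M,Y,E)=\big(i^{\chi(M,Y)}\,\kappa(M,g)\big)^n\cdot\rco(M,Y,E).
\]
\end{Thm}

For closed $M$ this is a form of the theorem of Cappell and Miller. The new case is $\partial M\ne\varnothing$. The first application strengthens the main theorem of \cite{BV}. There the holomorphic structure on the determinant line bundle is defined by a nowhere vanishing combinatorial section, which we denote by $\mathfrak t$ and recall in \S\ref{S:hol}.

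\begin{Thm}\label{T:hol}
Let $M$ be connected and $Y=\varnothing$. There are $\gamma\in\pi_1(M)$ and a fourth root of unity $u$ such that, for all $\alpha\in\Rep(\pi_1(M),\C^n)$,
\[
\ran(M,\varnothing,E_\alpha)=u\,\kappa(M,g)^n\,\det\alpha(\gamma)\cdot\mathfrak t(\alpha).
\]
In particular $\ran$ is a holomorphic, and even algebraic, section over the whole representation variety.
\end{Thm}

The second application is the gluing formula. Let a closed hypersurface $N$ in the interior of $M$ divide it as $M=M_1\cup_NM_2$. Put $Y_j=Y\cap M_j$, and let $\beta_j$ be the boundary term of $M_j$.

\begin{Thm}\label{T:glue}
Let $\Phi$ be the isomorphism of determinant lines given by the long exact sequences, with the signs fixed in \S\ref{S:glue}. For every metric $g$ and every flat bundle $E$ of rank $n$,
\begin{multline*}
\Phi\big(\ran(M_1,Y_1\cup N,E)\otimes\ran(M_2,Y_2,E)\big)\\
=2^{n\chi(N)}\exp\Big(n\int_N(\beta_1+\beta_2)\Big)\cdot\ran(M,Y,E).
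\end{multline*}
\end{Thm}

This contains the gluing theorem of \cite{BV} and, up to the sign conventions for determinant lines, answers Huang's question.

Analytic continuation from unitary points cannot reach a component that has none, so we deform the complex and keep the representation fixed. We multiply the \v Cech differential in the augmented \v Cech--de Rham complex of the open stars by a parameter $s$, and divide the torsion for $E$ by that for the trivial bundle of rank $n$. The quotient does not depend on $s$. It tends to $1$ as $s\to\infty$, and as $s\to0$ it compares $\ran$ with $\rco$. This reduces Theorem~\ref{T:main} to the trivial line bundle, for which we quote \cite{BM2}.

Several of the ingredients are known. Comparing two bundles of the same rank to cancel local terms goes back to \cite{RS,Ch,Mu}. The use of a mapping cone follows the relative torsion of \cite{BFK}. Deforming a complex to a split one is the idea behind \cite{Vi,Le}, and rescaling by a filtration degree is used, for instance, in \cite{Mi}. The finite propagation estimate is that of \cite{CGT}.

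Our results concern Vertman's torsion, whose odd signature operator has symmetric spectrum. We claim nothing new about the phase of the original Braverman--Kappeler torsion of a closed manifold.

\section{Refined analytic torsion on manifolds with boundary}\label{S:def}

\subsection{The refined torsion element}
For a finite-dimensional complex $V$ in degrees $0,\dots,m$, put $\Det V=\bigotimes_k(\det V^k)^{(-1)^k}$. We use the sign-refined isomorphisms
\[
\phi_V:\Det V\to\Det H(V),\qquad \mu:\Det V\otimes\Det W\to\Det(V\oplus W)
\]
of \cite[\S2]{BK2}. Both are natural. The map $\phi_V$ is the identity if the differential is zero, $\mu$ is exterior multiplication up to a sign that depends only on the dimensions, and
\begin{equation}\label{E:fusion}
\phi_{V\oplus W}\circ\mu=\mu\circ(\phi_V\otimes\phi_W).
\end{equation}
A chirality operator is an involution $\Gamma$ with $\Gamma V^k=V^{m-k}$. It determines an element
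\[
c_\Gamma=\pm\, c_0\otimes c_1^{-1}\otimes\dots\otimes\Gamma c_1\otimes(\Gamma c_0)^{-1}\in\Det V,
\]
where $0\neq c_k\in\det V^k$ and the sign, fixed in \cite[\S4]{BK2}, depends only on the dimensions. The refined torsion is $\rho_\Gamma=\phi_V(c_\Gamma)$. Let $\partial$ be the differential, let $\B=\Gamma\partial+\partial\Gamma$, and let $\B^+_\ev$, $\B^-_\ev$ be its restrictions to the even parts of $\ker\partial\Gamma$ and $\ker\partial$. By \cite[\S\S4, 5]{BK2},
\begin{equation}\label{E:BK}
\rho_{\Gamma\oplus\Gamma'}=\mu(\rho_\Gamma\otimes\rho_{\Gamma'}),\qquad
\rho_\Gamma=\frac{\det\B^+_\ev}{\det(-\B^-_\ev)}\quad\text{if $\B$ is invertible.}
\end{equation}

\subsection{Bicomplexes and their doubles}
As in \cite{CM}, we consider graded spaces $C$ with two differentials, $d$ of degree $1$ and $\delta$ of degree $-1$, and call them \emph{bicomplexes}. No relation between $d$ and $\delta$ is assumed. Put $D=d+\delta$ and $\Delta=D^2$, and let $\Delta_k$ be the restriction of $\Delta$ to $C^k$.

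If $C$ lies in degrees $0,\dots,m$, its \emph{double} is the complex $\widetilde C^k=C^{m-k}\oplus C^k$ with differential $\delta\oplus d$ and chirality operator $(x,y)\mapsto(y,x)$. Then $\B(x,y)=(Dy,Dx)$. For finite-dimensional $C$ we set
\[
\rho(C)=(-1)^{w(C)}\rho_\Gamma(\widetilde C),\qquad w(C)=\sum_kk\dim C^k .
\]

\begin{Lem}\label{L:sym}
Let $C$ be finite-dimensional. If $\Delta$ has the single eigenvalue $\nu\neq0$, then $\sqrt\nu$ and $-\sqrt\nu$ have the same algebraic multiplicity $e_\pm$ as eigenvalues of $\B^\pm_\ev$, and
\[
e_+-e_-=\sum_k(-1)^{k+1}k\dim C^k.
\]
Consequently $\rho(C)=\prod_k(\det\Delta_k)^{(-1)^{k+1}k}$ whenever $\Delta$ is invertible.
\end{Lem}

\begin{proof}
We have $C=\ker d\oplus\ker\delta$, and $d$ maps $\ker\delta$ isomorphically onto $\ker d$. So $\dim C^k=a_k+a_{k-1}$, where $a_k=\dim(C^k\cap\ker\delta)$. The operator $\B^+_\ev$ acts on $(\ker d)^\od\oplus(\ker\delta)^\ev$, and $\B^-_\ev$ acts on $(\ker\delta)^\od\oplus(\ker d)^\ev$. Both anticommute with $(x,y)\mapsto(-x,y)$. Hence $e_+=\sum_{k\ \ev}a_k$ and $e_-=\sum_{k\ \od}a_k$, which gives the first claim. By \eqref{E:BK}, $\rho_\Gamma=(-\nu)^{e_+-e_-}$, and $e_+-e_-\equiv w(C)$ modulo $2$. In general, decompose $C$ into generalized eigenspaces of $\Delta$.
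\end{proof}

\subsection{The odd signature operator}
Let $\nabla_Y$ be the $L^2$-closure of the flat differential on the smooth $E$-valued forms whose pull-back to $Y$ is zero. Thus $\nabla_\varnothing=\nabla_{\max}$ and $\nabla_{\partial M}=\nabla_{\min}$. Let $\Gamma=i^r(-1)^{k(k+1)/2}*$ on $k$-forms, and put
\[
d=\nabla_Y,\qquad \delta=\Gamma\nabla_{Y'}\Gamma .
\]
The metric $g$ defines a \emph{bilinear} $L^2$ pairing $\langle\cdot,\cdot\rangle$ between $E$-valued and $E^*$-valued forms. For this pairing $\delta$ is the transpose of the operator $d$ of $E^*$. This is \cite[Lemma 3.3]{V1}, applied near each boundary component.

Vertman's complex is $\nabla_{Y'}\oplus\nabla_Y$, with the chirality operator that applies $\Gamma$ and exchanges the summands. The map $\Gamma\oplus1$ identifies it with the double of the bicomplex $(d,\delta)$, and we use this identification from now on. The generalized kernel $\Omega_0=\Omega_0(E)$ of $\Delta$ is a finite-dimensional bicomplex that carries the cohomology of both $d$ and $\delta$.

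\subsection{Refined analytic torsion}
Zeta functions below omit the eigenvalue zero. For an Agmon angle $\theta\in(-\pi,0)$ put $\zeta_{\rm gr}(z)=\zeta_\theta(z,\B^+_\ev)-\zeta_\theta(z,-\B^-_\ev)$. For the odd signature operator $B$ of the trivial line bundle put
\[
\eta=\tfrac12\big(\eta(0,B_\ev)+\dim\ker B_\ev\big),\qquad
\widehat\xi=\tfrac12\sum_k(-1)^kk\,\zeta\big(0,B^2|_{\text{degree }k}\big).
\]
The refined analytic torsion is
\begin{equation}\label{E:ran}
\ran(M,Y,E)=e^{-\zeta_{\rm gr}'(0)}\,e^{i\pi n(\eta+\widehat\xi)}\,\rho_\Gamma(\widetilde\Omega_0).
\end{equation}
For $Y=\varnothing$ this is the definition in \cite{V1} and \cite[\S2]{BV}, with the signs of \cite{BK2} and the spectral cut-off, on which it does not depend, set to zero. Interchanging $Y$ and $Y'$ only interchanges the two summands of the complex. So $\ran(M,\partial M,E)$ is Vertman's torsion as well.

Put $\zeta(z)=\sum_k(-1)^{k+1}k\,\zeta_{2\theta}(z,\Delta_k)$ and $\Det'(E)=e^{-\zeta'(0)}$. Changing $\theta$ changes the logarithms of finitely many eigenvalues, which affects neither $\zeta(0)$ nor $\Det'(E)$. The next statement is a version of Huang's comparison \cite{Hu} with the constant made explicit.

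\begin{Prop}\label{P:CM}
$\ran(M,Y,E)=i^{n\chi(M,Y)}\,\Det'(E)\,\rho(\Omega_0)$.
\end{Prop}

\begin{proof}
For the trivial line bundle, $\sum_k(-1)^{k+1}k\Tr e^{-t\Delta_k}$ has the usual expansion as $t\to0$. Let $a$ be its constant term. For $E$ the corresponding trace is $n$ times this one, up to $O(e^{-c/t})$; this is the case $s=0$ of Lemma~\ref{L:local}, whose proof is independent of the present one. Hence $\zeta$ is regular at $0$ and
\[
\zeta(0)=na+\sum_k(-1)^kk\dim\Omega_0^k .
\]
By Lemma~\ref{L:sym}, $\zeta_{\rm gr}(z)=(1+e^{-i\pi z})\zeta(z/2)$. Therefore
\[
e^{-\zeta_{\rm gr}'(0)}=e^{i\pi\zeta(0)}\Det'(E)=e^{i\pi na}(-1)^{w(\Omega_0)}\Det'(E).
\]
Let $b_k=\dim H^k(M,Y;\C)$. The spectrum of $B_\ev$ is symmetric, so $\eta=\frac12\sum b_k$. For the trivial line bundle, $B^2=\Delta_{m-k}\oplus\Delta_k$ in degree $k$, and $\sum(-1)^k\zeta(z,\Delta_k)=0$. As $m$ is odd, this gives
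\[
\widehat\xi=\sum_k(-1)^kk\,\zeta(0,\Delta_k)=-a-\sum_k(-1)^kk\,b_k .
\]
Thus $e^{i\pi(\eta+\widehat\xi)}=e^{-i\pi a}\,i^{\,b_\ev+3b_\od}=e^{-i\pi a}\,i^{\chi(M,Y)}$. Insert both formulas into \eqref{E:ran}.
\end{proof}

\subsection{The combinatorial torsion}\label{SS:comb}
Fix a smooth triangulation $K$ of $M$ and orient its simplices. Let $U_\sigma$ be the open star of $\sigma$, and let $E_\sigma$ be the space of flat sections over $U_\sigma$. The relative cochains
\[
C_K=C_K(E)=\bigoplus_{\sigma\not\subset Y}E_\sigma
\]
form a bicomplex. Here $d$ is the simplicial coboundary, and $\delta$ is the transpose of the coboundary of $C_K(E^*)$, that is, the simplicial boundary. The de Rham isomorphism and the map $[a]\mapsto\langle\Gamma a,\cdot\rangle$ identify
\begin{equation}\label{E:ident}
\begin{aligned}
H^k(C_K,d)&\cong H^k(M,Y;E),\\
H_k(C_K,\delta)&\cong H^k(M,Y;E^*)^*\cong H^{m-k}(M,Y';E).
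\end{aligned}
\end{equation}
These identifications do not depend on $g$, since $\langle\Gamma a,b\rangle=\pm i^r\int_Ma\wedge b$ with a sign determined by the degree. Using them, we define
\[
\rco(M,Y,E)=\rho(C_K).
\]
Theorem~\ref{T:main} will show that this element does not depend on $K$.

\section{The torsion of a cone}

This section is linear algebra. It reduces the comparison of two torsion elements, sign included, to the computation of a number.

\subsection{Acyclic bicomplexes}
Let $C$ be a finite-dimensional graded space, in any range of degrees. For an acyclic differential $d$ with a contraction $h$, let $\tor(C,d):\det C^\ev\to\det C^\od$ be the determinant of $d+h$. It does not depend on $h$ \cite[\S15]{Co}. If $d$ and $\delta$ are both acyclic, put
\[
\tau(C)=\tau(d,\delta)=\tor(C,d)/\tor(C,\delta)\in\C^\times .
\]
This number is multiplicative under direct sums. It is holomorphic in holomorphic families, because $h(dh+hd)^{-1}$ contracts every differential near one contracted by $h$. For a degree-preserving automorphism $u$, with $\sdet u=\det u^\ev/\det u^\od$,
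\begin{equation}\label{E:conj}
\tau(udu^{-1},\delta)=(\sdet u)^{-1}\tau(d,\delta),\qquad
\tau(d,u\delta u^{-1})=\sdet u\cdot\tau(d,\delta).
\end{equation}
If $\Delta$ is invertible, the contractions $\delta\Delta^{-1}$ and $d\Delta^{-1}$ give
\begin{equation}\label{E:tauinv}
\tau(C)=\frac{\det\Delta|_{(\ker\delta)^\ev}}{\det\Delta|_{(\ker d)^\ev}}=\prod_k(\det\Delta_k)^{(-1)^{k+1}k}.
\end{equation}

\subsection{The cone bicomplex}
Let $C_1,C_2$ be finite-dimensional bicomplexes in degrees $0,\dots,m$. Let $f:(C_1,d)\to(C_2,d)$ and $f^\vee:(C_2,\delta)\to(C_1,\delta)$ be quasi-isomorphisms. Their cone is $Z^k=C_1^{k+1}\oplus C_2^k$, with the acyclic differentials
\[
d_Z(x,y)=(-dx,\,fx+dy),\qquad \delta_Z(x,y)=(-\delta x+f^\vee y,\,\delta y).
\]
Let $I:\Det H(\widetilde C_1)\to\Det H(\widetilde C_2)$ be induced by $(f^\vee_*)^{-1}\oplus f_*$.

\begin{Lem}\label{L:cone}
\textup{(a)} $\rho(C_2)=\tau(Z)\cdot I\rho(C_1)$.

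\textup{(b)} Let $f:V_1\to V_2$ be a quasi-isomorphism of based complexes in degrees $0,\dots,m$, and let $c_j\in\Det V_j$ be given by the bases. Then $\phi(c_2)=\pm\tor(\operatorname{Cone}f)\cdot f_*\phi(c_1)$, where the torsion is computed in these bases and the sign depends only on the numbers $\dim V_j^k$.
\end{Lem}

\begin{proof}
(a) Replacing $f$ or $f^\vee$ by a homotopic map conjugates $d_Z$ or $\delta_Z$ by a unipotent automorphism, so it changes neither side. Call a bicomplex elementary if it is $\C$ in two adjacent degrees with $d=\delta=1$. By \eqref{E:BK}, Lemma~\ref{L:sym} and \eqref{E:tauinv}, adding one to $C_1$ or to $C_2$ changes neither side.

The Euler characteristics of $C_1$ and $C_2$ agree, so we may assume $\dim C_1^k=\dim C_2^k$ for all $k$. Then $d$ has the same ranks on both complexes, and so $f$ is homotopic to an isomorphism. The same holds for $f^\vee$. We may thus assume that $C_1=C_2$ as $d$-complexes, $f=1$, and $\delta_2=u^{-1}\delta_1u$ with $u=f^\vee$.

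The chain isomorphism $u^{-1}\oplus1:\widetilde C_1\to\widetilde C_2$ multiplies $c_\Gamma$ by $\sdet u$, because $m$ is odd. Hence $I\rho(C_1)=\sdet u\cdot\rho(C_2)$. Conjugating $\delta_Z$ by $1\oplus u$ turns $Z$ into the cone of the two identity maps of $C_1$. The differentials of that cone are conjugate, by unipotent maps, to $(x,y)\mapsto(0,x)$ and $(x,y)\mapsto(y,0)$, for which $\Delta=1$. By \eqref{E:conj} and \eqref{E:tauinv}, $\tau(Z)=(\sdet u)^{-1}$.

(b) Make the same reduction. The elementary complexes to be added depend only on the dimensions, and by \eqref{E:fusion} so do the signs they introduce. If $f$ is an isomorphism, then $f_*\phi(c_1)=\sdet f\cdot\phi(c_2)$ and $\tor(\operatorname{Cone}f)=\pm(\sdet f)^{-1}$, with a sign depending only on the dimensions.
\end{proof}

\section{The \v Cech--de Rham bicomplex}

\subsection{The Hilbert complexes of the stars}
We allow the empty simplex, with $U_\varnothing=M$ and $\dim\varnothing=-1$. Fix a Hermitian metric on $E$ and put
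\[
\cH=\bigoplus_\sigma L^2\Omega^\bullet(U_\sigma,E).
\]
Let $\pp$ be multiplication by $\dim\sigma$. We grade $\cH$ by the total degree $\kk$, the sum of $\pp$ and the form degree.

Let $\widehat U_\sigma$ be the preimage of $U_\sigma$ in the double $M\cup_YM$. We define $\nabla_\sigma$ on those forms on $U_\sigma$ whose odd extension to $\widehat U_\sigma$ has its weak differential in $L^2$. For the empty simplex this is the usual description of $\nabla_Y$, cf.\ \cite[\S4]{BL}. Put $d_0=\bigoplus(-1)^{\dim\sigma}\nabla_\sigma$ and $q=m+1$.

\begin{Lem}\label{L:stars}
The resolvent of the self-adjoint operator $d_0+d_0^*$ lies in the Schatten class $\mathcal S_q$. For a nonempty simplex $\sigma$, the cohomology of $\nabla_\sigma$ is $E_\sigma$, in form degree zero, if $\sigma\not\subset Y$. It is zero if $\sigma\subset Y$.
\end{Lem}

\begin{proof}
On the summand of $M$ this is Weyl's law. The closed star of a nonempty simplex is a PL ball, over which $E$ is trivial as a flat bundle. If $\sigma\not\subset Y$, then $\widehat U_\sigma$ consists of two disjoint copies of $U_\sigma$. If $\sigma\subset Y$, it is the interior of the union of two such balls along an $(m-1)$-ball in their boundaries, and this union is again a PL ball.

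PL balls are bi-Lipschitz homeomorphic to the round ball, and bi-Lipschitz maps induce isomorphisms of the maximal $L^2$ de Rham complexes \cite{Te}. An isomorphism of Hilbert complexes preserves cohomology and discreteness of the spectrum, and it changes the nonzero eigenvalues by bounded factors \cite[\S2]{BL}. The claims now follow from Weyl's law and the Poincar\'e lemma on the round ball. For $\sigma\subset Y$, note that the constants on $\widehat U_\sigma$ are even, so the odd part is acyclic.
\end{proof}

\subsection{The family of differentials}
Regard elements of $\cH$ as alternating in the vertices, and let
\[
(\partial\omega)_{v_0\dots v_p}=\sum_j(-1)^j\omega_{v_0\dots\widehat{v_j}\dots v_p}\big|_{U_{v_0\dots v_p}}.
\]
This operator is bounded, preserves $\dom d_0$ and anticommutes with $d_0$. For $s\in\C$ put $d_s=d_0+s\partial$, and let $\delta_s=\delta_0+s\partial^*$ be the transpose of the operator $d_s$ of $E^*$. The operator $\partial^*$ is a signed sum of extensions by zero. It is both the transpose and the Hilbert space adjoint of $\partial$. For $s\ne0$,
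\begin{equation}\label{E:scale}
d_s=s^{\pp}d_1s^{-\pp},\qquad\delta_s=s^{-\pp}\delta_1s^{\pp}.
\end{equation}

Let $\varphi_v$ be the barycentric coordinates. They are Lipschitz functions on $M$. Define bounded operators by
\[
(\hh\omega)_\sigma=\sum_v\varphi_v\,\omega_{v\sigma},\qquad
(R\omega)_\sigma=(-1)^{\dim\sigma}\sum_vd\varphi_v\wedge\omega_{v\sigma},
\]
where each term is extended by zero.

\begin{Lem}\label{L:contr}
The operators $\hh$ and $R$ preserve $\dom d_0$, and $d_s\hh+\hh d_s=s+R$. For $s\neq0$ both $d_s$ and $\delta_s$ are acyclic.
\end{Lem}

\begin{proof}
The form $(\varphi_v-\varepsilon)_+\omega_{v\sigma}$ is supported in a closed subset of $U_\sigma$ contained in $U_{v\sigma}$. So its extension by zero lies in $\dom\nabla_\sigma$, and it converges in the graph norm as $\varepsilon\to0$. Thus $\hh$ preserves the domain. The Leibniz rule gives $d_0\hh+\hh d_0=R$, so $R$ preserves the domain too. From $\sum\varphi_v=1$ we get $\partial\hh+\hh\partial=1$.

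Now $R$ commutes with $d_s$, and it is nilpotent since it lowers $\pp$. Hence $\hh(s+R)^{-1}$ is a bounded contraction of $d_s$. The transpose of this contraction for $E^*$ contracts $\delta_s$.
\end{proof}

\subsection{The de Rham isomorphism}
Let $\check C$ be the subcomplex $\pp\ge0$ of $(\dom d_1,d_1)$. Let $\res:\dom\nabla_Y\to\check C$ be restriction to the stars of the vertices, and let $\iota:C_K\to\check C$ be the inclusion of the flat sections. The next lemma is classical, cf.\ \cite{BT}. We include it because we need the signs.

\begin{Lem}\label{L:dR}
The maps $\res$ and $\iota$ are quasi-isomorphisms, and $\iota_*^{-1}\res_*$ is the de Rham isomorphism.
\end{Lem}

\begin{proof}
The acyclic complex $(\dom d_1,d_1)$ is the cone of $\res$. For $\iota$, filter by $\pp$ and use Lemma~\ref{L:stars}. For $\omega\in\check C$, the component on $M$ of $\hh(1+R)^{-1}\omega$ is
\[
W\omega=\sum_{p\ge0}\ \sum_{v_0,\dots,v_p}\varphi_{v_0}\,d\varphi_{v_1}\wedge\dots\wedge d\varphi_{v_p}\wedge\omega_{v_0\dots v_p}.
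\]
Since $\hh(1+R)^{-1}$ is a contraction, $W$ is a chain map to $\dom\nabla_Y$. We have $W\res=1$, and $W\iota$ is the Whitney map, which is a right inverse of integration over simplices.
\end{proof}

\section{The heat operators}

\subsection{Functional calculus}\label{SS:calc}
Let $|\IM s|<1$. Below, $C$ and $c$ denote positive constants independent of $s$ and $t$. The Hermitian metric turns the connection of $E^*$ into another connection on $E$, so $\delta_0-d_0^*$ is a bounded bundle map. Hence
\[
D_s=d_s+\delta_s=D_s^{\rm sa}+V_s,\qquad D^{\rm sa}_s=d_0+d_0^*+\RE s\,(\partial+\partial^*),
\]
where $D^{\rm sa}_s$ is self-adjoint, the domain does not depend on $s$, and $\|V_s\|\le\ell$ for a constant $\ell$. Thus $\|e^{iuD_s}\|\le e^{\ell|u|}$ for real $u$, and the spectrum lies in the strip $|\IM z|\le\ell$. By Lemma~\ref{L:stars} and the resolvent identity,
\begin{equation}\label{E:Schatten}
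\big\|(D_s-i\ell-i)^{-q}\big\|_1\le C(1+|s|)^q .
\end{equation}
Let $\psi$ be a smooth function whose derivatives of all orders decay faster than any exponential, and put $\widehat\psi(D_s)=\int\psi(u)e^{iuD_s}du$. Integration by parts and \eqref{E:Schatten} give
\begin{equation}\label{E:trace}
\|\widehat\psi(D_s)\|_1\le C(1+|s|)^q\sum_{j\le q}\int|\psi^{(j)}(u)|\,e^{\ell|u|}du .
\end{equation}
For $\psi_t(u)=(4\pi t)^{-1/2}e^{-u^2/4t}$ we obtain the heat operator of $\Delta_s=D_s^2$. It is holomorphic in $s$ in operator norm and locally bounded in trace norm, hence holomorphic in trace norm.

Since $d_s^2=\delta_s^2=0$, we have $\Delta_s=d_s\delta_s+\delta_sd_s$ with its natural domain. So its resolvent preserves $\kk$ and commutes with $d_s$ and $\delta_s$. The same is then true of its Riesz projections and heat operator. The same statements hold for $\Delta$ on $M$ alone, which is a direct summand at $s=0$.

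\subsection{Locality}
From now on $F=M\times\C^n$ is the trivial flat bundle, and a superscript indicates the bundle.

\begin{Lem}\label{L:local}
Let $L$ act by a fixed scalar on each space $L^2\Omega^k(U_\sigma)$. For $0<t\le1$ and $|\IM s|<1$,
\[
\big|\Tr(Le^{-t\Delta^E_s})-\Tr(Le^{-t\Delta^F_s})\big|\le C(1+|s|)^qe^{-c/t}.
\]
\end{Lem}

\begin{proof}
Let $\varphi$ be a real $1$-Lipschitz function on $M$. It preserves $\dom d_0$ and, by duality, $\dom\delta_0$. It commutes with $\partial$ and $\partial^*$. Hence $\|[D_s,\varphi]\|\le1$, and for $\lambda>0$
\[
\|e^{\lambda\varphi}e^{iuD_s}e^{-\lambda\varphi}\|\le e^{(\ell+\lambda)|u|}.
\]
Take for $\varphi$ the distance from the support of a form and let $\lambda\to\infty$. This shows that $e^{iuD_s}$ moves supports by at most $|u|$, measured in $M$.

Choose $\varepsilon>0$ and a finite Borel partition $\{S_j\}$ of $M$ such that $E$ has a flat trivialization on the $3\varepsilon$-neighborhood of each $S_j$. On forms compactly supported in this neighborhood, the trivialization identifies $D^E_s$ with $D^F_s$, domains included. By uniqueness for the equation $\dot\omega=iD_s\omega$ and density of the domain, it identifies the two operators $1_{S_j}e^{iuD_s}1_{S_j}$ for $|u|\le\varepsilon$.

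Let $\Theta$ be a smooth function supported in $[-\varepsilon,\varepsilon]$ and equal to $1$ near $0$. Summing over $j$, we see that $\Tr\big(L\,\widehat{\Theta\psi_t}(D_s)\big)$ is the same for $E$ and $F$. Now apply \eqref{E:trace} to $(1-\Theta)\psi_t$.
\end{proof}

\subsection{Large values of the parameter}
\begin{Lem}\label{L:gap}
For all sufficiently large real $s$, the spectrum of $\Delta_s$ lies in the open right half-plane, and
\[
\|e^{-t\Delta_s}\|_1\le Cs^q\,t^{-(q+1)/2}e^{-cs^2t},\qquad t>0 .
\]
\end{Lem}

\begin{proof}
For real $s$ we have $D_s^{\rm sa}=d_s+d_s^*$. Take the inner product of $(s+R)\omega=d_s\hh\omega+\hh d_s\omega$ with $\omega\in\dom D_s$. This gives
\[
(s-\|R\|)\|\omega\|\le\|\hh\|\big(\|d_s\omega\|+\|d_s^*\omega\|\big)\le2\|\hh\|\,\|D_s^{\rm sa}\omega\| .
\]
So for some $c_0>0$ and all large $s$, the spectrum of $D_s$ lies inside the region
\[
|\RE z|\ge c_0s,\qquad|\IM z|\le\ell+1,
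\]
and $\|(z-D_s)^{-1}\|\le1$ on the boundary of this region. In the region, $\RE z^2\ge|z|^2/2$. The Cauchy integral over its boundary gives
\[
\|(D_s-i\ell-i)^qe^{-t\Delta_s}\|\le C\int|z|^qe^{-t|z|^2/2}|dz|\le Ct^{-(q+1)/2}e^{-c_0^2s^2t/4}.
\]
Combine this with \eqref{E:Schatten}.
\end{proof}

\subsection{The variation formula}
Put $G=(-1)^{\kk+1}\kk$ and $\Str(\cdot)=\Tr((-1)^\kk\,\cdot)$.

\begin{Lem}\label{L:var}
For $s,t>0$,
\[
s\frac{\partial}{\partial s}\Tr(Ge^{-t\Delta_s})=-2t\frac{\partial}{\partial t}\Str(\pp\,e^{-t\Delta_s}).
\]
\end{Lem}

\begin{proof}
We drop the index $s$ and put $\dot D=\partial+\partial^*$ and $X=d-\delta$. Duhamel's formula reads
\[
\frac{\partial}{\partial s}e^{-t\Delta}=-\int_0^t\Big(De^{-(t-u)\Delta}\dot De^{-u\Delta}+e^{-(t-u)\Delta}\dot DDe^{-u\Delta}\Big)du .
\]
The integral converges in trace norm, since $\|De^{-u\Delta}\|=O(u^{-1/2})$ and one of the two times is at least $t/2$. The operator $G$ commutes with the heat operator, and $GD+DG=-(-1)^\kk X$. By cyclicity of the trace,
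\[
\frac{\partial}{\partial s}\Tr(Ge^{-t\Delta})=t\Str(Xe^{-t\Delta}\dot D).
\]
On the domain we have $s\dot D=[\pp,X]$, and $X^2=-\Delta$. Put $P=e^{-t\Delta/2}$. Since $XP=PX$ is odd and of trace class,
\[
s\Str(Xe^{-t\Delta}\dot D)=\Str(XP\,\pp\,XP)-\Str(X^2P\,\pp\,P)=2\Str(\pp\,\Delta e^{-t\Delta}).\qedhere
\]
\end{proof}

\section{Comparison with the combinatorial torsion}\label{S:comp}

Choose a chain map $f:(\Omega_0(E),d)\to(C_K(E),d)$ that induces the de Rham isomorphism, and such a map $f'$ for $E^*$. The operators $D$ of $E$ and $E^*$ are transposes of each other, so the $L^2$ pairing identifies $\Omega_0(E)$ with the dual of $\Omega_0(E^*)$. Let $f^\vee$ be the transpose of $f'$, and let $Z_E$ be the cone of $(f,f^\vee)$. Then $\delta$ on $Z_E$ is the transpose of $d$ on $Z_{E^*}$, and the map $I$ of Lemma~\ref{L:cone} is the identification \eqref{E:ident}. By that lemma and Proposition~\ref{P:CM},
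\begin{equation}\label{E:ratio}
\ran=i^{n\chi(M,Y)}\,\varkappa(E)\,\rco,\qquad\varkappa(E):=\Det'(E)/\tau(Z_E).
\end{equation}

\begin{Thm}\label{T:rel}
$\varkappa(E)=\varkappa(F)$ for every flat bundle $E$ of rank $n$.
\end{Thm}

We prove this in the next three subsections and then deduce Theorem~\ref{T:main}.

\subsection{The relative torsion of the family}
Let $|\IM s|<1$. Choose finite-rank Riesz projections $\Pi^E$, $\Pi^F$ of $\Delta_s^E$, $\Delta_s^F$ such that the remaining eigenvalues are nonzero. Put $\zeta^E(z)=\sum_\nu\Tr(G|_\nu)\,\nu^{-z}$, where $\nu$ runs over the remaining eigenvalues and $G|_\nu$ is the restriction of $G$ to the generalized eigenspace. We take the principal branch and define $\zeta^F$ likewise. Set
\[
\Lambda(\Pi^E,\Pi^F)=\exp\big(-(\zeta^E-\zeta^F)'(0)\big).
\]
To see that this is defined, suppose first that all remaining eigenvalues have positive real part. Put
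\[
\vartheta(t)=\Tr\big(Ge^{-t\Delta_s^E}(1-\Pi^E)\big)-\Tr\big(Ge^{-t\Delta^F_s}(1-\Pi^F)\big).
\]
By Lemma~\ref{L:local}, $\vartheta(t)=\vartheta(0)+O(t)$ with $\vartheta(0)=\Tr G\Pi^F-\Tr G\Pi^E$. Lidskii's theorem and the Mellin transform show that $\zeta^E-\zeta^F$ is regular at $0$, and
\begin{equation}\label{E:Lambda}
-\log\Lambda=\int_0^1\big(\vartheta(t)-\vartheta(0)\big)\frac{dt}t+\int_1^\infty\vartheta(t)\frac{dt}t+\gamma_0\,\vartheta(0),
\end{equation}
where $\gamma_0$ is Euler's constant. Any other choice of projections differs from such a choice by finitely many eigenvalues. Enlarging $\Pi^E$ divides $\Lambda$ by $\prod_k(\det\Delta_k)^{(-1)^{k+1}k}$, taken on the added subspace, and enlarging $\Pi^F$ multiplies it by the corresponding factor.

If the contours defining the projections are held fixed, then $\Lambda$ is holomorphic in $s$ near any given point, including $s=0$. Indeed, the first integral in \eqref{E:Lambda} converges locally uniformly by Lemma~\ref{L:local}. So does the second, since $e^{-\Delta_s}(1-\Pi)$ has spectral radius less than $1$, and hence a fixed power of it has norm less than $1$ for all nearby $s$.

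For $s\ne0$ the bicomplexes $\Pi^E\cH^E$ and $\Pi^F\cH^F$ are acyclic by Lemma~\ref{L:contr}. Their differentials are the homogeneous parts of $D_s\Pi$, so they are holomorphic in $s$. By \eqref{E:tauinv},
\begin{equation}\label{E:Q}
Q(s)=\Lambda(\Pi^E,\Pi^F)\,\frac{\tau(\Pi^E\cH^E)}{\tau(\Pi^F\cH^F)}
\end{equation}
does not depend on the projections. It is holomorphic on the punctured strip $\{|\IM s|<1,\ s\neq0\}$.

\subsection{The relative torsion is trivial}
\begin{Prop}\label{P:Q}
$Q(s)=1$ on the punctured strip.
\end{Prop}

\begin{proof}
For large real $s$, Lemma~\ref{L:gap} allows us to take $\Pi^E=\Pi^F=0$. Writing $\vartheta_s$ for $\vartheta$, we then have
\[
-\log Q(s)=\int_0^\infty\vartheta_s(t)\frac{dt}t .
\]
Split the integral at $t=1/s$. Use Lemma~\ref{L:local} for smaller $t$ and Lemma~\ref{L:gap} for larger $t$. Each part is bounded by a power of $s$ times $e^{-cs}$, so $\log Q(s)\to0$ as $s\to+\infty$.

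Put $\varpi_s(t)=\Str(\pp\,e^{-t\Delta^E_s})-\Str(\pp\,e^{-t\Delta^F_s})$. For large $s_1<s_2$, Lemma~\ref{L:var} gives
\[
\int_\varepsilon^T\big(\vartheta_{s_2}(t)-\vartheta_{s_1}(t)\big)\frac{dt}t
=2\int_{s_1}^{s_2}\big(\varpi_s(\varepsilon)-\varpi_s(T)\big)\frac{ds}s .
\]
By Lemmas~\ref{L:local} and~\ref{L:gap}, the right side tends to $0$ as $\varepsilon\to0$ and $T\to\infty$. So $Q$ is constant, and therefore equal to $1$, for large real $s$. The punctured strip is connected, and the identity theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T:rel}}
For small $s$ let $\Pi_s$ be the Riesz projection of $\Delta_s$ for a small fixed disc about $0$. At $s=0$ the operator is a direct sum over $\sigma$. On a star it is conjugate, by a flat trivialization, to $n$ copies of a self-adjoint scalar Laplacian. By Lemma~\ref{L:stars}, the image of $\Pi_0$ is $\Omega_0\oplus C_K$, which is $Z_E$ as a graded space. In particular $\pp$ acts on $Z_E$.

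The stars contribute equally to $\zeta^E$ and $\zeta^F$ at $s=0$. On $k$-forms on $M$ we have $G=-(-1)^{k+1}k-(-1)^k$. The last term has trace zero on the generalized eigenspace of each nonzero eigenvalue, since that space is acyclic. Hence
\begin{equation}\label{E:Lambda0}
\lim_{s\to0}\Lambda(\Pi_s^E,\Pi_s^F)=\Det'(F)/\Det'(E).
\end{equation}

It remains to compute $\tau(\Pi_s\cH)$. By Lemma~\ref{L:dR}, the chain maps $\res$ and $\iota f$ from $\Omega_0$ to $\check C$ agree on cohomology. So there is a linear map $S:\Omega_0\to\check C$ of degree $-1$ with $\res-\iota f=d_1S+Sd$. Then
\[
\Psi:(Z_E,d_Z)\to(\dom d_1,d_1),\qquad\Psi(x,y)=(x,\ \iota y-Sx),
\]
is a chain map. By \eqref{E:scale}, $\Psi_s=s^\pp\Psi s^{-\pp}$ intertwines $s^\pp d_Zs^{-\pp}$ with $d_s$. If $S_p$ is the component of $S$ on which $\pp=p$, then
\[
\Psi_s(x,y)=\Big(x,\ \iota y-\sum_{p\ge0}s^{p+1}S_px\Big).
\]
This is a polynomial in $s$, and $\Psi_0$ is the inclusion of $Z_E=\Pi_0\cH$. Thus, for small $s\neq0$, the map $\Pi_s\Psi_s$ is an isomorphism from $(Z_E,s^\pp d_Zs^{-\pp})$ onto $(\Pi_s\cH,d_s)$.

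Let $\Psi_s^\vee:\cH\to Z_E$ be the transpose of the corresponding map for $E^*$. It intertwines $\delta_s$ with $s^{-\pp}\delta_Zs^\pp$. Put $u_s=\Psi_s^\vee\Pi_s\Psi_s$. The limit $u_0$ is the identity on $\Omega_0$. On $E_\sigma$ it is multiplication by $\vol U_\sigma$, because flat sections $e$ of $E$ and $e'$ of $E^*$ over $U_\sigma$ satisfy $\langle e,e'\rangle=e'(e)\vol U_\sigma$. So $u_s$ is invertible for small $s$, and $\Pi_s\Psi_s$ transports $\delta_s$ to $u_s^{-1}s^{-\pp}\delta_Zs^\pp u_s$. By \eqref{E:conj},
\begin{equation}\label{E:small}
\tau(\Pi_s\cH)=(\sdet u_s)^{-1}\,s^{-2\Str(\pp|_{Z_E})}\,\tau(Z_E).
\end{equation}
The two quantities
\begin{align*}
\Str(\pp|_{Z_E})&=n\chi(M,Y)+n\sum_{\sigma\not\subset Y}(-1)^{\dim\sigma}\dim\sigma,\\
\sdet u_0&=\prod_{\sigma\not\subset Y}(\vol U_\sigma)^{(-1)^{\dim\sigma}n}
\end{align*}
depend on $E$ only through its rank. Insert \eqref{E:Lambda0} and \eqref{E:small} into \eqref{E:Q}. Proposition~\ref{P:Q} gives
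\[
1=\lim_{s\to0}Q(s)=\frac{\Det'(F)}{\Det'(E)}\cdot\frac{\tau(Z_E)}{\tau(Z_F)}=\frac{\varkappa(F)}{\varkappa(E)}.
\]
This proves Theorem~\ref{T:rel}.\hfill$\square$

\begin{Rem}
If $\delta$ is defined as a transpose, then neither the definition of $\varkappa(E)$ nor this proof uses the orientation or the parity of $m$. So Theorem~\ref{T:rel} is a comparison theorem for the Cappell--Miller torsion on every compact Riemannian manifold with boundary.
\end{Rem}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:trivial}
Both $\Det'$ and $\tau$ are multiplicative, so $\varkappa(F)=\varkappa(\C)^n$. For the trivial line bundle, $\Omega_0$ is the space of harmonic forms, and we take for $f=f'$ integration over simplices. Then $\delta_Z=d_Z^*$. By \eqref{E:tauinv}, $\tau(Z_\C)$ is the square of the Reidemeister torsion $T_{\rm R}$ of $(M,Y)$, taken with respect to an orthonormal basis of harmonic forms. Also $\Det'(\C)$ is the square of the Ray--Singer torsion $T_{\rm RS}$, with relative conditions on $Y$ and absolute conditions on $Y'$.

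We now use the theorem of Br\"uning and Ma \cite{BM2} for the trivial line bundle in odd dimension. For product metrics it is due to \cite{Lu,Vi}. It states that
\[
2\log\frac{T_{\rm RS}}{T_{\rm R}}=\frac12\chi(\partial M)\log2+\int_{\partial M}\beta .
\]
Here $\beta$ is, up to a universal sign, the form $B(\nabla^{TM})$ of \cite{BM1}. It is a universal polynomial in the curvature and the second fundamental form, and it vanishes where $g$ is a product. Thus $\varkappa(\C)=\kappa(M,g)$. Theorem~\ref{T:main} follows from \eqref{E:ratio} and Theorem~\ref{T:rel}.\hfill$\square$

\section{Refined analytic torsion as a holomorphic section}\label{S:hol}

\subsection{The determinant line bundle}
Let $M$ be connected and $Y=\varnothing$, and lift the simplices of $K$ to the universal cover. For each representation $\alpha$ the lifts give bases of $C^\bullet(K;E_\alpha)$ and $C^\bullet(K,\partial M;E_\alpha)$, and so elements $c$ and $c''$ of their determinant lines. Put
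\[
\mathfrak t(\alpha)=\mu\big(\phi(c'')\otimes\phi(c)\big).
\]
In \cite[\S3]{BV} a section is called holomorphic if it is $\mathfrak t$ times a holomorphic function on $\Rep(\pi_1(M),\C^n)$. The two factors are written there in the opposite order, which changes $\mathfrak t$ by a sign independent of $\alpha$.

\subsection{Proof of Theorem~\ref{T:hol}}
In this proof no sign depends on $\alpha$. Let $V=C_{m-\bullet}(K;E_\alpha)$ be the first summand of $\widetilde C_K$, and let $c'\in\Det V$ be given by the same lifts. The chirality operator exchanges the bases of the two summands. So, by \eqref{E:fusion},
\[
\rco=\pm\,\mu\big(\phi(c')\otimes\phi(c)\big).
\]

On $k$-forms write $\langle\Gamma a,b\rangle=i^r\epsilon_k\int_Ma\wedge b$, with $\epsilon_k=\pm1$. The map $a\mapsto\langle\Gamma a,\cdot\rangle$ is a chain map on the relative de Rham complex, and the cup product obeys the same Leibniz rule as the wedge product. Therefore
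\[
P:C^\bullet(K,\partial M;E_\alpha)\to V,\qquad Pa=\epsilon_k\,(a\cup\cdot\,)[M],
\]
is a chain map. Since the de Rham isomorphism is multiplicative, $i^rP$ induces the identification \eqref{E:ident}.

Up to the signs $\epsilon_k$, the map $P$ is cap product with the fundamental cycle. It is defined over $\Z[\pi_1(M)]$, and it is a simple homotopy equivalence \cite[Theorem 2.1]{Wa}. Hence $\tor(\operatorname{Cone}P)=\pm\det\alpha(\gamma)$ for a fixed $\gamma\in\pi_1(M)$. By Lemma~\ref{L:cone}(b),
\[
\phi(c')=\pm\det\alpha(\gamma)\,P_*\phi(c'').
\]
On determinant lines, $P_*$ and $(i^rP)_*$ differ by the factor $i^{rn\chi(M,\partial M)}$. So $\rco$ equals $\det\alpha(\gamma)\,\mathfrak t(\alpha)$ times a fixed fourth root of unity, and Theorem~\ref{T:main} gives the formula. The function $\det\alpha(\gamma)$ is regular on the whole representation variety.\hfill$\square$

\section{Gluing formula for refined analytic torsion}\label{S:glue}

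\subsection{The gluing map}
Put $Y_j'=Y'\cap M_j$ and omit the coefficients $E$. The three torsions in Theorem~\ref{T:glue} lie in the determinant lines of
\begin{gather*}
\widetilde H_1=H(M_1,Y_1')\oplus H(M_1,Y_1\cup N),\qquad
\widetilde H_2=H(M_2,Y_2'\cup N)\oplus H(M_2,Y_2),\\
\widetilde H=H(M,Y')\oplus H(M,Y).
\end{gather*}
The long exact sequences of the triples $(M,M_2\cup Y,Y)$ and $(M,M_1\cup Y',Y')$ have connecting homomorphisms
\[
b:H^k(M_2,Y_2)\to H^{k+1}(M_1,Y_1\cup N),\qquad
b':H^k(M_1,Y_1')\to H^{k+1}(M_2,Y_2'\cup N).
\]
Together they make $\widetilde H_1\oplus\widetilde H_2$ into a complex, which we call $\mathscr E$. Its cohomology is the graded space associated with a two-step filtration of $\widetilde H$. Any splitting of the filtration identifies $\Det H(\mathscr E)$ with $\Det\widetilde H$, and the identification does not depend on the splitting. We define
\[
\Phi=\phi_{\mathscr E}\circ\mu:\Det\widetilde H_1\otimes\Det\widetilde H_2\to\Det\widetilde H .
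\]

\subsection{Proof of Theorem~\ref{T:glue}}
Choose $K$ so that $N$ is a subcomplex. Let $C_1$, $C_2$ and $C$ be the simplicial bicomplexes of $(M_1,Y_1\cup N)$, $(M_2,Y_2)$ and $(M,Y)$. As graded spaces, $C=C_1\oplus C_2$. For $d$, the space $C_1$ is a subcomplex with quotient $C_2$. For $\delta$, the space $C_2$ is a subcomplex with quotient $C_1$.

Under \eqref{E:ident} the two connecting homomorphisms become $b$ and $b'$. For $b$ this is the naturality of integration. For $b'$ it holds because $a\mapsto\langle\Gamma a,\cdot\rangle$ maps the short exact de Rham sequence defining $b'$ to the dual of the one defining $b$ for $E^*$.

The complexes $\widetilde C$ and $\widetilde C_1\oplus\widetilde C_2$ have the same underlying space and the same element $c_\Gamma$. Their differentials differ by two off-diagonal maps. Split each of the four complexes $(C_j,d)$, $(C_j,\delta)$ into its cohomology and an acyclic complement, and let $A$ be the sum of the complements. The off-diagonal maps are homotopic to $b$ and $b'$, extended by zero on $A$. So a unipotent automorphism, which acts trivially on the determinant lines, identifies $\widetilde C$ with $\mathscr E\oplus A$. On the other hand, $\widetilde C_1\oplus\widetilde C_2$ is the sum of $A$ and the space $\widetilde H_1\oplus\widetilde H_2$ with zero differential.

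Write $c_\Gamma=\mu(x\otimes a)$, where $x\in\Det(\widetilde H_1\oplus\widetilde H_2)$ and $\phi_A(a)=1$. By \eqref{E:fusion} and \eqref{E:BK},
\[
\rho_\Gamma(\widetilde C)=\phi_{\mathscr E}(x),\qquad
x=\rho_\Gamma(\widetilde C_1\oplus\widetilde C_2)=\mu\big(\rho_\Gamma(\widetilde C_1)\otimes\rho_\Gamma(\widetilde C_2)\big).
\]
Since $w$ is additive, it follows that $\Phi(\rho(C_1)\otimes\rho(C_2))=\rho(C)$.

Now apply Theorem~\ref{T:main} to the three pairs. The powers of $i$ cancel, because $\chi(M,Y)=\chi(M_1,Y_1\cup N)+\chi(M_2,Y_2)$. By \eqref{E:kappa},
\[
\frac{\kappa(M_1,g)\,\kappa(M_2,g)}{\kappa(M,g)}=2^{\chi(N)}\exp\int_N(\beta_1+\beta_2).
\]
This proves the theorem.\hfill$\square$

\begin{Rem}
In the setting of \cite{BV}, $M$ is closed and $g$ is a product near $N$, so our constant is $2^{n\chi(N)}$. The gluing map used there differs from $\Phi$ only by its sign convention, and the constant is written as
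\[
\pm\,2^{n\chi(N)}\,e^{\pi i(\eta(\B_\alpha,M)-\eta(\B_\alpha,M_1)-\eta(\B_\alpha,M_2))}.
\]
By Lemma~\ref{L:sym}, each of these eta invariants is half the dimension of the corresponding space $\Omega_0$. This dimension has the parity of $n$ times the Euler characteristic. Since $\chi(M)=0$ and $\chi(M_1)=\chi(M_2)$, the exponential is $\pm1$, and the two formulas agree.
\end{Rem}

\end{document}
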